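\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{nnthm}{Theorem}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\on}{\overline{\mathfrak{n}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Cohomology of the top primitive invariant\\ in the exterior algebra of $\gl(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

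\begin{abstract}
Let $\Psi$ be an $N\times N$ matrix of anticommuting variables. For odd $p$, multiplication by $\tr\Psi^p$ is a differential on the exterior algebra of $\gl(N)$, and its cohomology is the space of BPS states of a fermionic matrix model. Tierz found in four computed cases that the Poincar\'e polynomial of this cohomology is divisible by $(1+x)^N$ and by $p$. We determine the cohomology as a graded $GL(N)$-module for all $N$ when $p=2N-1$, the largest degree in which the differential is non-zero. The answer is a sum over crossingless matchings. For this family it proves divisibility by $(1+x)^N$, and divisibility by $p$ when $p$ is prime. The latter property fails for $p=9$. We also obtain a closed formula for the total dimension, and an analogue of Kostant's $\rho$-decomposition for the ideal generated by $\tr\Psi^{2N-1}$. For general $p$ we obtain only a weaker divisibility result.
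\end{abstract}

\section{Introduction and main results}

The invariants in the exterior algebra $\Lambda$ of $\gl(N)$ form an exterior algebra on the primitive elements $Q_p=\tr\Psi^p$ with $p=1,3,\ldots,2N-1$. Here $\Psi$ is the matrix of generators, and $\tr\Psi^p$ vanishes for all other positive $p$, see \cite{Ko58, Pr}. Kostant proved in \cite{Ko97} that $\Lambda$ is a sum of $2^N$ copies of $V_\rho\otimes V_\rho^\ast$, with $V_\rho$ the irreducible module of highest weight $(N-1,\ldots,1,0)$. Much less is known about the action of the $Q_p$ on $\Lambda$ by multiplication. On the adjoint isotypic component it was determined in \cite{DPP}.

This action also appears in supersymmetric quantum mechanics. Since $Q_p^2=0$, one can take $Q_p$ as a supercharge. The BPS states are then counted by
\[
H_p=\ker Q_p/Q_p\Lambda,\qquad Z_{p,N}(x)=\sum_j x^j\dim H_p^j .
\]
For $p=3$ the Laplacian is a Casimir operator up to constants, and $Z_{3,N}(x)=(3x)^{N(N-1)/2}(1+x)^N$, see \cite{Ch}. This method is not available for $p\ge5$. In \cite{Ti}, Tierz computed $Z_{p,N}$ for $(p,N)=(5,3),(5,4),(5,5),(7,4)$. All four polynomials have the factor $(1+x)^N$ and a positive power of $p$. The general statement
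\begin{equation}\label{conj}
(1+x)^N\ \mbox{ divides }\ Z_{p,N}(x)\ \mbox{ in }\ \mZ[x]
\end{equation}
was left open. In this paper we compute $H_p$ for $p=2N-1$ and arbitrary $N$. This family contains the cases $(5,3)$ and $(7,4)$.

We fix $N\ge2$ and put $V=\mC^N$, $W=V^\ast$ and $G=GL(V)$. So $\Lambda=\Lambda(V\otimes W)$, and $\Psi$ has entries $\psi_{ij}=v_i\otimes w_j$ for dual bases $\{v_i\}$ and $\{w_j\}$. The Schur functor of a partition $\nu$ is $S_\nu$ and the conjugate partition is $\nu'$. The character of a $G$-module $X$ is denoted by $[X]$, and $\ch X=\sum_j[X^j]x^j$ if $X$ is graded.

Let $\cM_n$ be the set of crossingless perfect matchings of $\{1,\ldots,2n\}$. Arcs are written as $(a,b)$ with $a<b$. We call $\tau\in\cM_n$ \emph{connected} if it contains the arc $(1,2n)$, and we put
\begin{equation}\label{ftau}
f_\tau(x)=x^{-n(n+1)/2}\prod_{(a,b)\in\tau}(x^a+x^b).
\end{equation}
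The main result combines Theorem \ref{decomp} and Theorem \ref{main}.

\begin{nnthm}
There are finite dimensional $G$-modules $T_\tau$, for $\tau\in\cM_N$, such that
\[
\ch\Lambda=\sum_{\tau\in\cM_N}[T_\tau]f_\tau(x)\qquad\mbox{and}\qquad
\ch H_{2N-1}=\sum_{\tau\ \mathrm{not\ connected}}[T_\tau]f_\tau(x).
\]
Their characters are determined by the unitriangular system \eqref{system}.
\end{nnthm}

Every arc has odd length, so each of the $N$ factors in $f_\tau$ vanishes at $x=-1$. This explains the factor $(1+x)^N$. The following consequences are derived in Corollaries \ref{cordiv} and \ref{corrho}.

\begin{nnthm}
Let $p=2N-1$. Then \eqref{conj} holds, and if $p$ is prime it divides all coefficients of $Z_{p,N}$. The ideal $Q_p\Lambda$ is isomorphic, as a $G$-module, to the sum of $2^{N-1}$ copies of $S_\delta V\otimes(S_\delta V)^\ast$, with $\delta=(N-2,\ldots,2,1)$. Consequently,
\[
\dim H_{2N-1}=2^{N^2}\left(1-\frac{1}{16^{N-1}}\binom{2N-2}{N-1}^2\right).
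\]
\end{nnthm}

The assumption that $p$ is prime cannot be dropped, see Example \ref{ex5}. We do not prove \eqref{conj} for all $p$. In the range $5\le p\le 2N-3$ we only obtain the factor $(1+x)^3$, or $(1+x)^4$ if $N$ is even, and the general statement remains open there.

The proof uses skew Howe duality to identify multiplication by $Q_{2N-1}$ with a map on nilradical coinvariants. This map is induced by one morphism between generalised Verma modules of $\gl(2N-2)$. Its rank then follows from the description of projective functors by Brundan and Stroppel in \cite{BS2, BS3}. Taking coinvariants of the tensor product of a highest weight module and a finite dimensional module is a technique from \cite{AS, KN}. The first formula in the first theorem can also be deduced from the expansion of products of minors into Temperley--Lieb immanants in \cite{RS}, which was applied to Schur functions in \cite{LPP}. The new point is that this expansion controls the differential.

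The paper is structured as follows. Section \ref{secCauchy} expresses $Q_{2N-1}$ in terms of Pieri maps, and Section \ref{secComb} collects the required combinatorics. Section \ref{secO} introduces the generalised Verma modules and constructs the modules $T_\tau$. The cohomology is computed in Section \ref{secMain}. Section \ref{secLow} treats arbitrary $p$ and Section \ref{secEx} contains examples.

\section{The top invariant and the skew Cauchy decomposition}
\label{secCauchy}

Denote by $\cP_n$ the set of partitions with at most $n$ rows and $n$ columns. As a $GL(V)\times GL(W)$-module, $\Lambda$ decomposes as
\[
\Lambda=\bigoplus_{\nu\in\cP_N}\Lambda_\nu,\qquad \Lambda_\nu\cong S_\nu V\otimes S_{\nu'}W,
\]
with $\Lambda_\nu$ in degree $|\nu|$, see \cite{Ho}. The product of the $\psi_{ij}$ over the boxes $(i,j)$ of $\nu$ is a highest weight vector of $\Lambda_\nu$. After any permutation of the rows and of the columns, this monomial still belongs to $\Lambda_\nu$. The same facts hold for $\Lambda(V\otimes A)$, with $A$ of any finite dimension.

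Until the end of Section \ref{secMain} we write
\[
k=N-1,\qquad Q=Q_{2N-1},\qquad h=(N,1^{N-1}).
\]
For $\nu\in\cP_k$ we set $\nu^+=(N,\nu_1+1,\ldots,\nu_k+1)$. These are precisely the partitions in $\cP_N$ which contain the hook $h$. The skew diagram $\nu^+/h$ is a translate of $\nu$, and $(\nu^+)'=(\nu')^+$.

\begin{lemma}\label{hook}
The element $Q$ spans the space of $G$-invariants in $\Lambda_h$.
\end{lemma}
\begin{proof}
The module $\Lambda_\nu$ has non-zero $G$-invariants only if $\nu=\nu'$. They are then spanned by the identity of $S_\nu V$.

Setting $\psi_{iN}=\psi_{Ni}=0$ for all $i$ maps $\Lambda$ to the exterior algebra of $\gl(N-1)$ and respects the labels $\nu$. For $\nu=\nu'\in\cP_k$, it sends the identity of $S_\nu\mC^N$ to the identity of $S_\nu\mC^{N-1}$, which is non-zero. Since $Q$ is sent to zero, it has no component in these $\Lambda_\nu$. Every other self-conjugate $\nu\in\cP_N$ contains $h$. The lemma follows because $Q$ is non-zero of degree $|h|$.
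\end{proof}

For $\lambda\in\cP_k$, let $(k,\lambda)$ be the partition obtained by adding a first row of length $k$. By the Pieri rule there is a non-zero equivariant map $m:S^kV\otimes S_\lambda V\to S_{(k,\lambda)}V$, unique up to a scalar. We use the same notation for $W$.

\begin{definition}{\rm
Let $\{b_i\}$ and $\{b^i\}$ be dual bases of $S^kV$ and $S^kW$. For $\nu\in\cP_k$, the $G$-module morphism $\Theta_\nu:S_\nu V\otimes S_{\nu'}W\to S_{(k,\nu)}V\otimes S_{(k,\nu')}W$ is given by
\[
\Theta_\nu(u\otimes u')=\sum_i m(b_i\otimes u)\otimes m(b^i\otimes u').
\]}
\end{definition}

\begin{lemma}\label{QTheta}
If $\nu\notin\cP_k$, then $Q\Lambda_\nu=0$. If $\nu\in\cP_k$, then $Q\Lambda_\nu\subset\Lambda_{\nu^+}$, and $Q\Lambda_\nu$ is isomorphic to the image of $\Theta_\nu$.
\end{lemma}
\begin{proof}
Suppose that $\Lambda_h\Lambda_\nu$ has a component in $\Lambda_\pi$. Then $S_\pi V$ occurs in $S_hV\otimes S_\nu V$, so $\pi=\sigma^+$ for some $\sigma\in\cP_k$. The skew Schur function $s_{\sigma^+/h}$ equals $s_\sigma$. Hence $\nu=\sigma$ and the multiplicity is one. The same holds for $W$.

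For $\nu\in\cP_k$, the multiplication $\Lambda_h\otimes\Lambda_\nu\to\Lambda_{\nu^+}$ is non-zero. Indeed, the monomial of $\nu^+$ is, up to sign, the product of the monomial of $h$ and a translate of the monomial of $\nu$. Moreover,
\[
S_hV\cong S^kV\otimes\det V,\qquad S_{\nu^+}V\cong S_{(k,\nu)}V\otimes\det V,
\]
and similarly for $W$. So the multiplication is a non-zero multiple of $m\otimes m$, twisted by the trivial $G$-module $\det V\otimes\det W$. By Lemma \ref{hook}, $Q$ corresponds to a non-zero multiple of $\sum_ib_i\otimes b^i$.
\end{proof}

\section{Partitions and crossingless matchings}
\label{secComb}

To $\nu\in\cP_n$ we associate the set
\[
J_n(\nu)=\{\nu'_j+n+1-j\,:\,1\le j\le n\}.
\]
This is a bijection from $\cP_n$ to the $n$-element subsets of $\{1,\ldots,2n\}$. The complement of $J_n(\nu)$ is $\{n+j-\nu_j:1\le j\le n\}$, see I.(1.7) in \cite{Ma}. The elements of $J_n(\nu)$ add up to $|\nu|+n(n+1)/2$.

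We have $\nu\in\cP_{n-1}$ if and only if $1\in J_n(\nu)$ and $2n\notin J_n(\nu)$. In that case
\begin{equation}\label{shift}
J_n(\nu)=\{1\}\cup(J_{n-1}(\nu)+1).
\end{equation}

\begin{definition}{\rm
For $\nu\in\cP_n$ and $\tau\in\cM_n$, we write $\nu\sim\tau$ if every arc of $\tau$ has exactly one end in $J_n(\nu)$. We denote by $\nu_\tau$ the partition for which $J_n(\nu_\tau)$ is the set of left ends of $\tau$.}
\end{definition}

\begin{lemma}\label{comb}
Let $n\ge2$ and $\tau\in\cM_n$.
\begin{enumerate}
\item[(1)] We have $\sum_{\nu\sim\tau}x^{|\nu|}=f_\tau(x)$. This polynomial is divisible by $(1+x)^n$ and has lowest term $x^{|\nu_\tau|}$.
\item[(2)] If $\tau$ is connected, the same sum restricted to $\nu\in\cP_{n-1}$ equals $f_\tau(x)/(1+x^{2n-1})$.
\item[(3)] Elements $c_\sigma$, $\sigma\in\cM_n$, of an abelian group are determined by the sums $\sum_{\sigma:\,\nu\sim\sigma}c_\sigma$ for $\nu\in\cP_{n-1}$.
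\item[(4)] We have $(n-2,\ldots,2,1)\sim\tau$ if and only if $\tau$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
A partition $\nu\sim\tau$ amounts to a choice of one end of each arc. The points under an arc are matched among themselves, so each arc has odd length. This proves (1). In (2), the choice for the arc $(1,2n)$ is fixed to be $1$.

We have $\nu_\tau\in\cP_{n-1}$ and $\nu_\tau\sim\tau$. By (1), the relation $\nu_\tau\sim\sigma$ implies that $\sigma=\tau$ or $|\nu_\sigma|<|\nu_\tau|$. So the sums with $\nu=\nu_\tau$ form a unitriangular system, which proves (3).

The partition in (4) corresponds to the set $\{1,2,4,\ldots,2n-2\}$. The point $1$ has to be joined to an even point outside this set, hence to $2n$. Each remaining arc then joins an even point inside the set to an odd point outside it.
\end{proof}

\section{Generalised Verma modules and projective functors}
\label{secO}

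\subsection{The parabolic category $\cO$}

Consider $\gl(2n)=\on\oplus\ml\oplus\mn$, with $\ml=\gl(n)\oplus\gl(n)$ and $\on$ the abelian subalgebra given by the lower left block. Put $\rho=(2n,\ldots,2,1)$. For an $\ml$-dominant weight $\xi\in\mZ^{2n}$, we denote the irreducible $\ml$-module by $F(\xi)$ and the generalised Verma module by $M(\xi)$. The blocks of the parabolic category $\cO$ are labelled by the multisets of entries of $\xi+\rho$.

An integer which occurs exactly once in $\xi+\rho$ is called a \emph{free point} of the block. The weight $\xi$ labels it by $\vee$ if it occurs among the first $n$ entries, and by $\wedge$ otherwise.

Consider two blocks $\Gamma$ and $\Gamma'$. A \emph{diagram} is a crossingless perfect matching in a horizontal strip, with the free points of $\Gamma$ on the lower boundary and those of $\Gamma'$ on the upper boundary. It is \emph{oriented} by $\xi\in\Gamma$ and $\eta\in\Gamma'$ if
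\begin{itemize}
\item each arc with both ends on the same boundary joins opposite labels,
\item each strand which crosses the strip joins equal labels.
\end{itemize}
The following is contained in Theorems 1.1 and 1.2 of \cite{BS3}, together with Theorem 4.5 of \cite{BS2}.

\begin{theorem}[Brundan--Stroppel]\label{BS}
Let $E$ be a finite dimensional rational $GL(2n)$-module. The functor $\cO_\Gamma\to\cO_{\Gamma'}$, given by tensoring with $E$ and projecting onto the block $\Gamma'$, is a finite direct sum of exact functors $\theta_t$ labelled by diagrams $t$. The module $\theta_tM(\xi)$ has a filtration by generalised Verma modules. In this filtration $M(\eta)$ occurs once if $t$ is oriented by $\xi$ and $\eta$, and does not occur otherwise.
\end{theorem}

For a module $M$ in $\cO$ we put
\[
C_\eta(M)=\mathrm{Hom}_{\ml}(F(\eta),M/\on M).
\]
Generalised Verma modules are free over $\mathcal U(\on)=S(\on)$. So if $M$ is filtered by such modules, $\dim C_\eta(M)$ is the multiplicity of $M(\eta)$. In particular, only the component of $M$ in the block of $\eta$ contributes.

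Suppose that $F(\kappa)$ is one dimensional, spanned by $v_\kappa$. The inclusion $F(\kappa)\subset M(\kappa)$ induces an isomorphism of $\ml$-modules
\begin{equation}\label{coinv}
F(\kappa)\otimes E\;\cong\;(M(\kappa)\otimes E)/\on(M(\kappa)\otimes E).
\end{equation}
In the quotient we have $uv_\kappa\otimes e=(-1)^jv_\kappa\otimes ue$, for $u\in S^j(\on)$ and $e\in E$.

\subsection{Skew Howe duality}

Let $A$ and $B$ be vector spaces of dimension $n\le N$, with bases $\{\alpha_a\}$ and $\{\beta_b\}$. We set
\[
\cE_n=\Lambda(V\otimes A\oplus W\otimes B),\qquad \omega_{ab}=\sum_{i=1}^N(v_i\otimes\alpha_a)\wedge(w_i\otimes\beta_b)\in\cE_n .
\]
Contraction identifies $\Lambda(W\otimes B)$ with $\Lambda(V\otimes B^\ast)\otimes\Lambda^{\rm top}(W\otimes B)$. Through its action on $\Lambda(V\otimes(B^\ast\oplus A))$, the Lie algebra $\gl(B^\ast\oplus A)=\gl(2n)$ therefore acts on $\cE_n$, commuting with $G$. The matrix units $f_{ab}$ of $\on=\mathrm{Hom}(B^\ast,A)$ act as multiplication by $\omega_{ab}$, see \cite{Ho}.

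The skew Cauchy decompositions of the two factors give
\[
\cE_n\cong\bigoplus_{\lambda,\mu}S_\lambda V\otimes S_\mu W\otimes F(N-\mu'_n,\ldots,N-\mu'_1\,|\,\lambda'_1,\ldots,\lambda'_n),
\]
where $\lambda$ and $\mu$ have at most $N$ rows and $n$ columns. In particular, for $\nu\in\cP_n$ we find
\begin{equation}\label{mult}
\mathrm{Hom}_{\ml}(F(\xi_\nu),\cE_n)\cong\Lambda_\nu\qquad\mbox{with}\qquad\xi_\nu=(N-\nu_n,\ldots,N-\nu_1\,|\,\nu'_1,\ldots,\nu_n').
\end{equation}

We apply Theorem \ref{BS} to $E=\cE_n$ one $G$-isotypic component at a time. The functor then decomposes as $\bigoplus_tX_t\otimes\theta_t$, for certain finite dimensional $G$-modules $X_t$.

\begin{theorem}\label{decomp}
There are $G$-modules $T_\tau$, for $\tau\in\cM_N$, unique up to isomorphism, such that
\begin{equation}\label{system}
[S_\nu V\otimes S_{\nu'}W]=\sum_{\tau:\,\nu\sim\tau}[T_\tau]\qquad\mbox{for all }\nu\in\cP_N.
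\end{equation}
Consequently, $\ch\Lambda=\sum_\tau[T_\tau]f_\tau(x)$.
\end{theorem}
\begin{proof}
Take $n=N$ and $\kappa=(0,\ldots,0\,|\,N,\ldots,N)$. The two halves of $\kappa+\rho$ are equal, so the block of $\kappa$ has no free points. For $\eta=\kappa+\xi_\nu$, the two halves of $\eta+\rho$ form the sets
\[
\{2N+j-\nu_j\,:\,1\le j\le N\}\qquad\mbox{and}\qquad N+J_N(\nu).
\]
Hence all these weights belong to one block, with free points $N+1,\ldots,3N$.

The diagrams between these two blocks are the matchings $\tau\in\cM_N$, and $\tau$ is oriented by $\kappa$ and $\eta$ if and only if $\nu\sim\tau$. Equations \eqref{coinv} and \eqref{mult} give $C_\eta(M(\kappa)\otimes\cE_N)\cong\Lambda_\nu$. Theorem \ref{BS} now yields \eqref{system} with $T_\tau=X_\tau$. The other claims follow from Lemma \ref{comb} (3) and (1).
\end{proof}

\section{Computation of the cohomology}
\label{secMain}

\subsection{The determinant morphism}

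Now we take $n=k=N-1$ and define
\[
\kappa_+=(0,\ldots,0\,|\,k-1,\ldots,k-1),\qquad \kappa_-=(-1,\ldots,-1\,|\,k,\ldots,k).
\]
These weights satisfy
\[
\kappa_++\rho=(2k,\ldots,k+1\,|\,2k-1,\ldots,k),\qquad\kappa_-+\rho=(2k-1,\ldots,k\,|\,2k,\ldots,k+1).
\]
So they lie in one block, with free points $k$ and $2k$. From left to right, the labels are $\wedge\vee$ for $\kappa_+$ and $\vee\wedge$ for $\kappa_-$.

The element $D=\det(f_{ab})\in S^k(\on)$ spans an $\ml$-module of weight $\kappa_--\kappa_+$. The next lemma is classical, see \cite{Wa}. We include the short argument.

\begin{lemma}\label{singular}
There is an injective morphism $\phi:M(\kappa_-)\to M(\kappa_+)$ with $\phi(v_{\kappa_-})=Dv_{\kappa_+}$.
\end{lemma}
\begin{proof}
Let $\{e_{ab}\}$ be the basis of $\mn$ dual to $\{f_{ab}\}$ for the trace form. The $\ml$-module $S^{k-1}(\on)$ is multiplicity free. So equivariance implies
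\[
e_{ab}Dv_{\kappa_+}=c\,\frac{\partial D}{\partial f_{ab}}v_{\kappa_+}
\]
for a constant $c$, and hence $\sum f_{ab}e_{ab}Dv_{\kappa_+}=ckDv_{\kappa_+}$.

The quadratic Casimir operator is the sum of $2\sum f_{ab}e_{ab}$ and a central element of $\mathcal U(\ml)$. The latter acts on $Dv_{\kappa_+}$ by the Casimir eigenvalue of $M(\kappa_-)$, which equals that of $M(\kappa_+)$. Therefore $c=0$ and $\phi$ exists. It is injective since $S(\on)$ is a domain.
\end{proof}

For $\nu\in\cP_k$ we put $\eta_\nu=\kappa_-+\xi_\nu$.

\begin{lemma}\label{DTheta}
For $\nu\in\cP_k$, the image of
\[
C_{\eta_\nu}(\phi\otimes1):\;C_{\eta_\nu}(M(\kappa_-)\otimes\cE_k)\to C_{\eta_\nu}(M(\kappa_+)\otimes\cE_k)
\]
is isomorphic to $Q\Lambda_\nu$ as a $G$-module.
\end{lemma}
\begin{proof}
By \eqref{coinv}, this map is, up to sign, the one induced on the multiplicity space of $F(\xi_\nu)$ by multiplication with $\Delta=\det(\omega_{ab})\in\cE_k$.

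The element $\Delta$ is non-zero, since the product of all $v_1\otimes\alpha_a$ and $w_1\otimes\beta_b$ occurs in it with coefficient $\pm k!$. It is $G$-invariant and transforms by the determinants under $GL(A)\times GL(B)$. So it lies in
\[
(S^kV\otimes\Lambda^kA)\otimes(S^kW\otimes\Lambda^kB),
\]
where it is a non-zero multiple of $\sum_ib_i\otimes b^i$.

For $\lambda\in\cP_k$, the $GL(A)$-type shows that multiplication in $\Lambda(V\otimes A)$ restricts to a map
\[
(S^kV\otimes\Lambda^kA)\otimes(S_\lambda V\otimes S_{\lambda'}A)\to S_{(k,\lambda)}V\otimes S_{(k,\lambda)'}A.
\]
This map is non-zero, as one sees by multiplying the monomial of the first row with the monomial of $\lambda$ moved down by one row. Hence it is the tensor product of $m$ with an isomorphism. The same holds in $\Lambda(W\otimes B)$. So the induced map on the multiplicity space is a non-zero multiple of $\Theta_\nu$, and Lemma \ref{QTheta} concludes the proof.
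\end{proof}

\begin{proposition}\label{image}
For $\nu\in\cP_k$, we have $[Q\Lambda_\nu]=\sum_\tau[T_\tau]$, where the sum runs over the connected $\tau\in\cM_N$ with $\nu\sim\tau$.
\end{proposition}
\begin{proof}
The two halves of $\eta_\nu+\rho$ form the sets
\[
\{2k+j-\nu_j\,:\,1\le j\le k\}\qquad\mbox{and}\qquad k+J_k(\nu).
\]
So all $\eta_\nu$ belong to one block, with $2k$ free points. We renumber these points as $2,\ldots,2N-1$. By \eqref{shift}, such a point is labelled $\wedge$ if and only if it belongs to $J_N(\nu)$.

We decompose the functor given by $\cE_k$, from the block of $\kappa_\pm$ to this block, as $\bigoplus_tX_t\otimes\theta_t$. Each diagram $t$ has two lower points. Moving the left one to the upper position $1$, and the right one to the upper position $2N$, gives a bijection $t\mapsto\hat t$ from the diagrams to $\cM_N$. The matching $\hat t$ is connected if and only if $t$ joins its two lower points.

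We have $1\in J_N(\nu)$ and $2N\notin J_N(\nu)$, while $\kappa_-$ has labels $\vee\wedge$. It follows that $t$ is oriented by $\kappa_-$ and $\eta_\nu$ if and only if $\nu\sim\hat t$. Since $C_{\eta_\nu}(M(\kappa_-)\otimes\cE_k)\cong\Lambda_\nu$, we obtain
\[
[\Lambda_\nu]=\sum_{t:\,\nu\sim\hat t}[X_t]\qquad\mbox{for all }\nu\in\cP_{N-1}.
\]
By \eqref{system} and Lemma \ref{comb} (3), this implies $[X_t]=[T_{\hat t}]$.

The decomposition is one of functors. So $C_{\eta_\nu}(\phi\otimes1)$ is the direct sum of the maps $1_{X_t}\otimes C_{\eta_\nu}(\theta_t\phi)$. There are two cases.

Suppose first that $t$ joins its lower points. By Theorem \ref{BS}, the modules $\theta_tM(\kappa_-)$ and $\theta_tM(\kappa_+)$ then have the same character. The morphism $\theta_t\phi$ is injective by exactness, so it is bijective. Hence $C_{\eta_\nu}(\theta_t\phi)$ has rank one if $\nu\sim\hat t$, and rank zero otherwise.

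Suppose now that both lower points lie on strands which cross the strip. Then $\eta_\nu$ prescribes their labels, so at most one of $\kappa_-$ and $\kappa_+$ orients $t$ together with $\eta_\nu$. The source or the target of $C_{\eta_\nu}(\theta_t\phi)$ is therefore zero.

Adding the contributions and applying Lemma \ref{DTheta} proves the proposition.
\end{proof}

\subsection{The character formula and its consequences}

For any odd $p$, multiplication by $Q_p$ identifies $\Lambda/\ker Q_p$ with $Q_p\Lambda$ and raises the degree by $p$. Therefore
\begin{equation}\label{euler}
\ch H_p=\ch\Lambda-(1+x^p)\ch(\Lambda/\ker Q_p).
\end{equation}

\begin{theorem}\label{main}
We have $\ch H_{2N-1}=\sum_\tau[T_\tau]f_\tau(x)$, where the sum runs over the matchings $\tau\in\cM_N$ which are not connected.
\end{theorem}
\begin{proof}
By Lemma \ref{QTheta}, the ideal $Q\Lambda$ is the direct sum of the $Q\Lambda_\nu$ with $\nu\in\cP_k$. Proposition \ref{image} and Lemma \ref{comb} (2) give
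\begin{equation}\label{rank}
\ch(\Lambda/\ker Q)=\sum_{\tau\ \rm connected}[T_\tau]\frac{f_\tau(x)}{1+x^{2N-1}}.
\end{equation}
The result follows from \eqref{euler} and Theorem \ref{decomp}.
\end{proof}

\begin{corollary}\label{cordiv}
Let $p=2N-1$. The polynomial $Z_{p,N}(x)$ is divisible by $(1+x)^N$, and its lowest term has degree $N-1$. If $p$ is prime, all its coefficients are divisible by $p$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{main} and Lemma \ref{comb} (1).

If $\tau$ is not connected, it matches the points $1,\ldots,2i$ among themselves for some $0<i<N$. This gives $|\nu_\tau|\ge i(N-i)\ge N-1$, so there is no cohomology below degree $N-1$. Modulo $\psi_{12},\ldots,\psi_{1N}$, the matrix $\Psi$ is block triangular with blocks of size $1$ and $N-1$, so $Q$ vanishes. Hence $\psi_{12}\cdots\psi_{1N}$ is closed. It is not exact, since its degree is less than $p$.

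Now let $p$ be prime. The hook content formula gives
\[
\dim\Lambda_\nu=\prod_{s\in\nu}\frac{N^2-c(s)^2}{\ell(s)^2},
\]
with $c(s)$ the content and $\ell(s)$ the hook length of the box $s$. For $\nu\in\cP_{N-1}$ all hook lengths are less than $p$. Also $N^2\equiv(N-1)^2$ modulo $p$. So $\dim\Lambda_\nu$ is congruent to the corresponding dimension for $\gl(N-1)$.

Removing the outer arc identifies the connected matchings in $\cM_N$ with $\cM_{N-1}$. By \eqref{shift}, this respects the relation $\sim$ for $\nu\in\cP_{N-1}$. Theorem \ref{decomp} for $\gl(N-1)$, which is trivial for $\gl(1)$, then gives integers $c_\tau$ with
\[
\dim\Lambda_\nu\equiv\sum_{\tau\ {\rm connected},\ \nu\sim\tau}c_\tau\pmod p\qquad\mbox{for all }\nu\in\cP_{N-1}.
\]
We compare this with \eqref{system} and apply Lemma \ref{comb} (3) in $\mZ/p\mZ$. It follows that $p$ divides $\dim T_\tau$ whenever $\tau$ is not connected.
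\end{proof}

\begin{corollary}\label{corrho}
With $\delta=(N-2,\ldots,2,1)$, we have $[Q\Lambda]=2^{k}[S_\delta V\otimes(S_\delta V)^\ast]$ and
\[
\dim H_{2N-1}=2^{N^2}\left(1-16^{-k}\binom{2k}{k}^2\right).
\]
\end{corollary}
\begin{proof}
Setting $x=1$ in \eqref{rank} gives $[Q\Lambda]=2^k\sum_{\tau\ \rm connected}[T_\tau]$. By Lemma \ref{comb} (4) and \eqref{system}, the last sum equals $[\Lambda_\delta]$. This proves the first claim, since $\delta=\delta'$.

Weyl's dimension formula, applied to the shifted weight $(2k-1,\ldots,3,1,0)$, gives
\[
\dim S_\delta V=2^{k(k-1)/2}\,\frac{1\cdot3\cdots(2k-1)}{k!}=2^{k(k-3)/2}\binom{2k}{k}.
\]
The second claim follows from $\dim H_{2N-1}=2^{N^2}-2\dim Q\Lambda$.
\end{proof}

By Stirling's formula, the proportion of non-BPS states is thus asymptotic to $1/(\pi N)$.

\section{Primitive invariants of lower degree}
\label{secLow}

For $p<2N-1$, the Littlewood--Richardson rule no longer forces $Q_p\Lambda_\nu$ into a single component, so the method above does not apply. The Laplacian of Lie algebra cohomology still gives some information.

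\begin{proposition}
Let $N\ge3$ and let $p$ be odd with $3\le p\le 2N-1$. Then $(1+x)^3$ divides $Z_{p,N}(x)$. If $N$ is even, so does $(1+x)^4$.
\end{proposition}
\begin{proof}
We have $\Lambda=\Lambda(\mC\tr\Psi)\otimes\Lambda_0$, with $\Lambda_0=\Lambda\,\mathfrak{sl}(N)$ and $Q_p\in\Lambda_0$. Let $R(x)$ be the Hilbert series of $\Lambda_0/\ker Q_p$. Equation \eqref{euler} gives
\[
Z_{p,N}(x)=(1+x)^{N^2}-(1+x^p)(1+x)R(x).
\]

Take an orthonormal basis $\{y_a\}$ of $\mathfrak{sl}(N)$, with contractions $\iota_a$ and adjoint actions $L_a$ on $\Lambda_0$. Up to non-zero constants, the coboundary and boundary operators are $d=\sum y_aL_a$ and $\partial=\sum\iota_aL_a$. Their anticommutator is a non-zero multiple of the Casimir operator, see \cite{Ko65}.

Both operators anticommute with $Q_p$. For $d$ this follows directly from the invariance of $Q_p$. For $\partial$ the anticommutator is the derivation $\sum(\iota_aQ_p)L_a$, which sends a generator $y$ to $-L_yQ_p=0$.

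So $d$ is exact on each non-trivial isotypic component of $Q_p\Lambda_0$, and the Hilbert series of such a component vanishes at $x=-1$. The invariants in $Q_p\Lambda_0$ have Hilbert series $x^p\prod_q(1+x^q)$, where $q\ne p$ runs over the odd numbers from $3$ to $2N-1$. This also vanishes at $x=-1$, since $N\ge3$. Hence $R(-1)=0$.

Poincar\'e duality in $\Lambda_0$ gives $R(x)=x^{N^2-1-p}R(1/x)$. For even $N$ the exponent is even, so $R$ vanishes to even order at $-1$.
\end{proof}

In particular, \eqref{conj} holds for all $p$ when $N\le4$.

\section{Examples}
\label{secEx}

By \eqref{euler} and \eqref{rank}, only the dimensions of the $T_\tau$ with $\tau$ connected are needed. They are found from \eqref{system} with $\nu=\nu_\tau$, in order of increasing $|\nu_\tau|$. For each $N$, the partitions which occur are those contained in $(N-2,\ldots,1)$. Conjugate partitions give the same dimension, so we list one of each pair.
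\[
\begin{array}{c|cccccccccc}
\nu_\tau&\emptyset&1&2&21&3&31&22&32&311&321\\\hline
N=3&1&8\\
N=4&1&15&45&294\\
N=5&1&24&126&1323&224&3052&1176&7448&8448&45728
\end{array}
\]

\begin{example}{\rm
For $N=3$, the three matchings which are not connected have $\dim T_\tau=10,10,35$. Hence
\[
Z_{5,3}=20x^2(1+x)^2(1+x^3)+35x^3(1+x)^3=5x^2(1+x)^3(4+3x+4x^2).
\]
For $N=4$ we find
\[
Z_{7,4}=7x^3(1+x)^4(10+81x+101x^2+144x^3+101x^4+81x^5+10x^6).
\]
The total dimensions are $440$ and $59136$.}
\end{example}

\begin{example}\label{ex5}{\rm
For $N=5$ we find $Z_{9,5}=3x^4(1+x)^5P(x)$. Here $P$ is palindromic of degree $12$, and its first seven coefficients are
\[
84,\quad 1064,\quad 7024,\quad 26101,\quad 39818,\quad 57715,\quad 59780.
\]
The total dimension is $31045632$, in agreement with Corollary \ref{corrho}. Since $1064$ is not a multiple of $3$, the polynomial $Z_{9,5}$ is not divisible by $p=9$.}
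\end{example}

\end{document}
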